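\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\E}{\mathbb E}
\newcommand{\bt}{{\boldsymbol\theta}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Tail redundancy, metric entropy and the compression\\ of quantum memoryless sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the minimax redundancy of compressing $n$ copies of an unknown state from an arbitrary collection $\cP$ of states on a separable Hilbert space. We show that it is governed by two single letter quantities: the metric entropy of $\cP$ in the Bures distance, and a basis-free form of tail redundancy. They give the exact asymptotic per-symbol redundancy of every collection. For every convex collection they give the redundancy at every blocklength within a factor $O(\log n)$, with no assumption on dimension or tails.

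We also prove an entropic no-broadcasting theorem. If a second copy of a $d$-dimensional source adds only $\kappa$ nats to its Holevo information $\chi$, then a classical label carrying $\chi+O(\kappa)$ nats leaves a redundancy of $O(\kappa\log(2+(\log d)^2/\kappa))$ per copy. This holds even when $\kappa$ is large, and the converse holds without the logarithm.
\end{abstract}

\section{Introduction}
A universal code serves every source in a collection $\cP$ at once, and its minimax redundancy $R_n$ is the price of doing so on blocks of length $n$. The same number is the most information that $n$ observations can carry about the source. One would like to read it off from the single letter geometry of $\cP$. For distributions on a countable alphabet, Hosseini and Santhanam~\cite{HS} found the linear term: $R_n/n$ converges to a quantity they call the tail redundancy. We ask what happens at finite $n$, and we allow the source to be quantum.

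\paragraph{Universal compression}
A quantum memoryless source emits copies of a density operator $\rho$. A variable length code designed for a state $\sigma_n$ has ideal excess length $D(\rho^{\otimes n}\|\sigma_n)$~\cite{SW,Hay}. Distributions on a countable alphabet are the diagonal density operators, so all our results apply to them too.

The simplest universal codes have two parts. They name one state $\sigma$ from a finite list and then encode every copy using $\sigma$. Their performance is a single letter quantity, so we want to know when they are nearly optimal.

\paragraph{Noncommuting sources}
Classically, what has been learned from past symbols can be written down and reused for every later symbol. Quantum observations cannot be copied, and measuring them can destroy much of what they say about the source. There is also no preferred basis in which to speak of a tail. We therefore define tails through hypothesis tests, and we construct classical descriptions without measuring.

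\paragraph{Summary}
Section~\ref{s:def} introduces the Bures entropy $H_n$, and Section~\ref{s:tail} the tail redundancy $\cT_w$ beyond log-likelihood ratio $w$. Theorem~\ref{t:main} bounds $R_n$ on both sides for every $\cP$. It gives $R_n/n\to\lim_w\cT_w$ and, for convex $\cP$,
\[
c\,(H_n+n\cT_{10\log n})-1\;\le\; R_n\;\le\; C\,(H_n+n\cT_{10\log n})\log n .
\]
For instance, a bosonic mode with bounded mean photon number has redundancy $n^{2/3}$ up to logarithms, against $n^{1/2}$ for its diagonal states.

Without convexity the general bounds can be far apart, because one copy may reveal much of what the other copies contain. Theorem~\ref{t:two} treats the extreme case, in which a second copy adds little to the first. It shows that this happens only when the source is close to a classical one. Between these regimes we obtain only a quadratic relation between two-part codes and optimal codes; see Section~\ref{s:concl}.

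\section{Prior work}
Besides~\cite{HS}, the closest classical results are those of Haussler and Opper~\cite{HO} and Yang and Barron~\cite{YB}. They bound redundancy below by Hellinger entropy and above by entropy in divergence, and they match the two under conditions on likelihood ratios. We borrow from them the device of mixing a net with a fixed reference source. Boucheron, Garivier and Gassiat~\cite{BGG} treat envelope classes on countable alphabets.

Quantum redundancy has been computed in fixed finite dimension by Krattenthaler and Slater~\cite{KS}, Hayashi~\cite{Hay}, and Hayden, Maloney, Wang and Yang~\cite{HMWY}. We know of no earlier two-sided bounds for arbitrary collections in infinite dimension.

The exact ancestor of Theorem~\ref{t:two} is the no-broadcasting theorem~\cite{BCFJS}. Recovery maps give quantitative versions~\cite{FR,LW}. However, a conditional information of $\kappa$ guarantees only a fidelity exponentially small in $\kappa$, and small conditional information does not in general imply comparable closeness to a Markov chain~\cite{ILW}. Nor can quantum side information always be compressed~\cite{WCDHW}. Our proof has to turn an exponentially small overlap into one close to $1$. In this it resembles the Balog--Szemer\'edi--Gowers theorem~\cite{TV}, with subspaces in place of sets. Its last step is the single-letterization of Hayden, Jozsa and Winter~\cite{HJW}.

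\section{Definitions and Background}\label{s:def}
Logarithms are natural, and $c,C$ denote positive absolute constants. Let $\cP$ be a nonempty set of states on a separable Hilbert space, and put
\[
R_n=\inf_{\sigma_n}\sup_{\rho\in\cP}D(\rho^{\otimes n}\|\sigma_n),
\]
where $D$ is the Umegaki relative entropy. Data processing shows that $R_n$ is nondecreasing.

An \emph{ensemble} is a random state $\rho_\theta$, where $\theta$ takes finitely many values. Write $A^j$ for $j$ copies of it, $\omega_j=\E\rho_\theta^{\otimes j}$, and $\chi_j=I(\theta;A^j)$. For every state $\sigma$,
\begin{equation}\label{e:donald}
\E D(\rho_\theta^{\otimes j}\|\sigma)=\chi_j+D(\omega_j\|\sigma).
\end{equation}
Hence $\chi_j\le R_j$ for ensembles in $\cP$.

Measuring a bounded operator $X\ge0$ and applying the Donsker--Varadhan inequality gives
\begin{equation}\label{e:dv}
D(\rho\|\sigma)\ge\tr\rho\log(I+X)-\log(1+\tr\sigma X).
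\end{equation}
For $w\ge0$ let
\[
\delta_w(\rho\|\sigma)=\tr(\rho-e^w\sigma)_+=\max_{0\le T\le I}\tr T(\rho-e^w\sigma).
\]
This lies in $[0,1]$ and is nonincreasing in $w$. We use Frenkel's formula~\cite{Fre} in the form of~\cite{HT}; it holds on separable spaces by~\cite{Jen}:
\begin{equation}\label{e:fre}
D(\rho\|\sigma)=\int_0^\infty\delta_w(\rho\|\sigma)\,dw+\int_0^\infty e^{-w}\delta_w(\sigma\|\rho)\,dw .
\end{equation}

\subsection{Two-part codes}
Let $N(r)$ be the least size of a list of states such that every $\rho\in\cP$ has $D(\rho\|\sigma)\le r$ for some $\sigma$ in the list. Put
\[
Y_n=\inf_{r\ge0}\{\log N(r)+nr\}.
\]
Averaging $\sigma^{\otimes n}$ over the list and using operator monotonicity of the logarithm gives $R_n\le Y_n$. The ratio of the two can be unbounded.

\begin{proposition}\label{p:gap}
Let $\cP$ be the pure states on $\mathbb C^d$ and $n=\lceil d/\log d\rceil$. For large $d$, $Y_n\ge cR_n\log n/\log\log n$.
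\end{proposition}
\begin{proof}
The uniform state on the symmetric subspace gives $R_n\le\log\binom{n+d-1}{n}\le Cn\log\log d$.

Given $\sigma$, let $P$ project onto its eigenvalues above $d^{-1/2}$, so that $\rank P\le\sqrt d$. For a unit vector $\psi$,
\[
D(\psi\psi^*\|\sigma)\ge\tfrac12(1-\|P\psi\|^2)\log d.
\]
By concentration on the sphere, a uniformly random $\psi$ has $\|P\psi\|^2\ge\frac12$ with probability at most $e^{-cd}$. Thus $N(r)\ge e^{cd}$ for $r<\frac14\log d$, and $Y_n\ge cd$.
\end{proof}

\subsection{Tightness and boundedness in the Bures metric}
Let $F(\rho,\tau)=\|\sqrt\rho\sqrt\tau\|_1$, so that $\sqrt{1-F}$ is a metric. Let $N_B(\epsilon)$ be the least size of a list such that every $\rho\in\cP$ has $F(\rho,\tau)\ge1-\epsilon$ for some $\tau$ in the list. The \emph{Bures entropy} at blocklength $n$ is
\[
H_n=\inf_{0<\epsilon\le1}\{1+\log N_B(\epsilon)+n\epsilon\}\le n+1 .
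\]
The next two lemmas are quantum forms of standard facts; compare~\cite{HO,Shi}.

\begin{lemma}\label{l:tight}
If $R_1<\infty$, then $N_B(\epsilon)<\infty$ for all $\epsilon>0$.
\end{lemma}
\begin{proof}
Take $\sigma$ with $D(\rho\|\sigma)\le R_1+1$ on $\cP$, and finite rank projections $P_k\uparrow I$. Apply~\eqref{e:dv} with $X=\lambda(I-P_k)$. Letting $k\to\infty$ and then $\lambda\to\infty$ gives $\sup_{\rho\in\cP}\tr\rho(I-P_k)\to0$. So $\cP$ is totally bounded in trace norm. Finally, $1-F(\rho,\tau)\le\frac12\|\rho-\tau\|_1$.
\end{proof}

\begin{lemma}\label{l:bures}
$H_n\le12(R_n+1)$.
\end{lemma}
\begin{proof}
Put $R=R_n+1$ and $\epsilon=8R/n$. If $\epsilon\ge1$, use $H_n\le n+1$.

Otherwise, suppose that $\cP$ contains $M=\lceil e^{3R}\rceil$ states with pairwise fidelity below $1-\epsilon$. By the Barnum--Knill bound~\cite{BK}, $M$ equiprobable states with pairwise fidelity at most $f$ can be discriminated with error at most $(M-1)f$. So $n$ copies discriminate ours with error at most $e^{-5R}\le\frac12$. The inequalities of Holevo and Fano then give $R_n\ge\frac32R-\log2$, a contradiction.

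A maximal separated set therefore has at most $e^{3R}$ elements. Hence $H_n\le1+3R+8R$.
\end{proof}

\section{Tail Redundancy}\label{s:tail}
In~\eqref{e:fre}, the variable $w$ plays the part of a log-likelihood ratio. We take the tail to be the range of large $w$.

\begin{definition}
For $w\ge0$ and $m\ge1$, let
\[
\cT_w=\inf_\sigma\sup_{\rho\in\cP}\int_w^\infty\delta_v(\rho\|\sigma)\,dv,\qquad
S_n(m)=\inf_\sigma\sup_{\rho\in\cP}\int_0^\infty\min\{m,\,n\delta_v(\rho\|\sigma)\}\,dv .
\]
The \emph{tail redundancy} is the decreasing limit $\cT=\lim_{w\to\infty}\cT_w$.
\end{definition}

\subsection{Operational characterization}
Think of $\delta_v$ as the probability that the surprise of one copy exceeds $v$. Then $S_n(m)$ is, within a constant factor, the expected sum of the $m$ largest surprises among $n$ copies.

The optimal tests for different $v$ need not commute, so it is not clear that surprise can be measured. The next lemma supplies one observable that serves all levels, and several states, at once. We write $\{X>\lambda\}$ for a spectral projection.

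\begin{lemma}\label{l:obs}
Given states $\rho_1,\dots,\rho_M,\sigma$ and an integer $k_1$, there is a bounded $X\ge0$ with $\tr\sigma X\le2$ such that, for all $i$, all integers $1\le k\le k_1$ and all $\lambda>0$,
\[
\sqrt{\delta_k(\rho_i\|\sigma)}\le\sqrt{\tr\rho_i\{X>\lambda\}}+k\sqrt{M\lambda e^{-k}} .
\]
\end{lemma}
\begin{proof}
Let $T_{ik}=\{\rho_i-e^k\sigma>0\}$. Then $\tr\sigma T_{ik}\le e^{-k}$ and $\tr\rho_iT_{ik}\ge\delta_k(\rho_i\|\sigma)$. Put
\[
X=\frac1M\sum_{i\le M}\sum_{k\le k_1}\frac{e^k}{k^2}\,T_{ik},
\]
so that $\tr\sigma X\le\sum_k k^{-2}\le2$. With $Q=\{X\le\lambda\}$,
\[
\|T_{ik}Q\|_\infty^2=\|QT_{ik}Q\|_\infty\le Mk^2e^{-k}\lambda.
\]
The lemma follows from $\|T_{ik}\sqrt{\rho_i}\|_2\le\|(I-Q)\sqrt{\rho_i}\|_2+\|T_{ik}Q\|_\infty$.
\end{proof}

\subsection{Properties}
The definitions and~\eqref{e:fre} give, for $b\ge1$ and $w\ge0$,
\begin{equation}\label{e:prop}
S_n(bm)\le bS_n(m),\qquad S_n(m)\le mw+n\cT_w,\qquad \cT\le R_1\le w+1+\cT_w .
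\end{equation}
In particular, $\cT$ is finite exactly when $R_1$ is.

\section{Main results}
\begin{theorem}\label{t:main}
Let $\cP$ be any collection of states on a separable Hilbert space.
\begin{enumerate}
\item[(a)] For all $n\ge2$,
\[
\max\{H_n,S_n(1)\}\le C(R_n+\log n),\qquad R_n\le Y_n\le C\bigl(H_n\log n+S_n(H_n)\bigr).
\]
\item[(b)] $\displaystyle\lim_{n\to\infty}R_n/n=\lim_{n\to\infty}Y_n/n=\cT=\inf\{r:N(r)<\infty\}$.
\item[(c)] If $\cP$ is convex and $G_n=H_n+n\cT_{10\log n}$, then for all $n\ge2$,
\[
cG_n-1\le R_n\le Y_n\le CG_n\log n .
\]
\end{enumerate}
\end{theorem}

Part (a) says that, apart from the entropy term, redundancy lies between the largest surprise and the sum of the $H_n$ largest. Part (b) says that $R_n=o(n)$ exactly when $\cP$ is totally bounded in relative entropy. For diagonal collections, comparing (b) with the theorem of~\cite{HS} shows that $\cT$ equals the tail redundancy defined there.

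Combining the theorem with Lemma~\ref{l:bures} and~\eqref{e:prop} gives the following.

\begin{corollary}\label{c:poly}
For all $\cP$ and $n\ge2$, $Y_n\le C(R_n+1)(R_n+\log n)$. If $\cP$ is convex, then $Y_n\le C(R_n+1)\log n$.
\end{corollary}

\begin{example}[Energy constraints]
Fix $E,s>0$, and let $\cP$ consist of all states with $\sum_{j\ge0}j^s\langle j|\rho|j\rangle\le E$. Implied constants here depend on $E$ and $s$.

Every $\rho\in\cP$ has weight at most $E/D^s$ outside the first $D$ levels. Taking a net on those levels gives $\log N_B(\epsilon)=O(\epsilon^{-2/s}\log(2/\epsilon))$.

For a lower bound, take $e^{cD^2}$ states $\tau$ on levels $1,\dots,D$ with pairwise fidelity at most $1-c$~\cite{Haah}. With $q=E/D^s$ and $D$ large, the states $(1-q)|0\rangle\langle0|+q\tau$ lie in $\cP$ and have pairwise fidelity at most $1-cq$. So $H_n=\Omega(\min\{D^2,n/D^s\})$.

For the tail, let $\sigma$ be diagonal with entries proportional to $(1+j)^{-2}$. Every test $T$ satisfies $\tr\rho T\le CD^2\tr\sigma T+2E/D^s$. Hence $\delta_w=O(e^{-sw/2})$ and $S_n(m)=O(m\log n)$. Altogether,
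\[
\Omega(n^{2/(2+s)})\le R_n\le O(n^{2/(2+s)}\log^2n).
\]
For the diagonal states of $\cP$, the same calculation with $D$ parameters in place of $D^2$ gives the exponent $1/(1+s)$.
\end{example}

\begin{example}[Both ends of (a) occur]\label{x:ends}
Take $e^L$ orthogonal pure states, with $L\ge n$ and $n$ large. This collection and its convex hull both have $H_n\asymp n$, and $S_n(m)\asymp mL$ for $m\le n$. The first has $R_n=L\asymp S_n(1)$. By (c), the second has $R_n\asymp nL\asymp S_n(H_n)$.
\end{example}

The first collection in Example~\ref{x:ends} is cheap because all copies carry the same classical label. Our second theorem shows that this is the only way in which a second copy can be cheap. A \emph{label} is a finite-valued random variable $U$ generated from $\theta$ alone. Encoding every copy with $\E[\rho_\theta|U]$ costs $I(\theta;A|U)$ per copy, and $\chi_n\le I(\theta;U)+nI(\theta;A|U)$.

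\begin{theorem}\label{t:two}
Consider an ensemble of states on $\mathbb C^d$, $d\ge2$, with $\chi_2-\chi_1\le\kappa$, where $0<\kappa\le\log d$. There is a label $U$ such that
\[
I(\theta;U)\le\chi_1+7\kappa,\qquad I(\theta;A|U)\le C\kappa\log\Bigl(2+\frac{(\log d)^2}{\kappa}\Bigr).
\]
\end{theorem}

Conversely, every label satisfies $\chi_2-\chi_1\le(I(\theta;U)-\chi_1)+2I(\theta;A|U)$. The right side equals $I(\theta;U|A)+I(\theta;A|U)$. So the cost of a second copy is, within the logarithmic factor, the information distance from the source to the nearest classical variable.

For commuting states the theorem is immediate: let $U$ be the outcome of measuring a spare copy. This choice fails in general. A random vector from two mutually unbiased bases has $\chi_1=\log d$ and $\chi_2\le\log 2d$. Yet a measurement of one copy yields at most $\frac12\log d$ nats~\cite{lock}, and so leaves $I(\theta;A|U)\ge\frac12\log d$.

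\section{Proof of Theorem~\ref{t:main}}
If $R_1=\infty$, then $R_n$, $Y_n$, $N(r)$, $\cT_w$ and $S_n(m)$ are all infinite, and the theorem holds. So assume $R_1<\infty$. Then $R_n\le nR_1<\infty$.

\subsection{Direct part}
We first bound the redundancy from below.

\paragraph{The largest surprise}
Choose $\sigma_n$ with $D(\rho^{\otimes n}\|\sigma_n)\le R_n+1$ on $\cP$, and let $\sigma$ be the average of its $n$ marginals. Fix $\rho\in\cP$, write $\delta_k=\delta_k(\rho\|\sigma)$, and take $X$ from Lemma~\ref{l:obs} with $M=1$.

Measure $X$ on each copy of $\rho$, obtaining i.i.d.\ outcomes $X_1,\dots,X_n$. The sum of the $n$ observables has mean at most $2n$ under $\sigma_n$. So~\eqref{e:dv} gives
\[
\E\log(1+\max_jX_j)\le B:=R_n+1+\log(1+2n).
\]
Fix $s\in(0,1)$. The logarithm on the left is at least $1-s$ times the number of $k\ge1$ with $\max_jX_j>e^{(1-s)k}$. For $k\le k_1$, Lemma~\ref{l:obs} gives
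\[
\Pr(X_1>e^{(1-s)k})\ge q_k:=\frac{(\delta_k-e_k)_+}{1+s},\qquad e_k:=(1+1/s)\,k^2e^{-sk}.
\]
The $q_k$ do not depend on $k_1$. Letting $k_1\to\infty$,
\begin{equation}\label{e:max}
(1-s)\sum_{k\ge1}\bigl[1-(1-q_k)^n\bigr]\le B .
\end{equation}
Take $s=\frac12$. We have $1-(1-q)^n\ge\frac12\min\{1,nq\}$ and $\sum_k\min\{1,ne_k\}\le C\log n$. Therefore
\begin{equation}\label{e:s1}
\int_0^\infty\min\{1,n\delta_v\}\,dv\le1+\sum_{k\ge1}\min\{1,n\delta_k\}\le C(R_n+\log n).
\end{equation}
With Lemma~\ref{l:bures}, this proves the first half of (a).

\paragraph{The linear term}
Let $s\in(0,1)$ be arbitrary again. By~\eqref{e:s1} and the monotonicity of $\delta_v$, for all large $k_0$ we have $n\delta_k\le s$ for every $k\ge k_0$ and every $\rho\in\cP$. For these $k$, $1-(1-q_k)^n\ge(1-s)nq_k$.

Also $\sum_{k\ge k_0}\delta_k\ge\int_{k_0}^\infty\delta_v\,dv$. Taking the supremum over $\rho$ in~\eqref{e:max} thus yields
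\[
\frac{(1-s)^2}{1+s}\;n\Bigl(\cT-\sum_{k\ge k_0}e_k\Bigr)\le B .
\]
Let $k_0\to\infty$ and then $s\to0$. We obtain
\begin{equation}\label{e:lin}
n\cT\le R_n+1+\log(1+2n).
\end{equation}

\paragraph{Convex collections}
Let $\cP$ be convex. Put $w=10\log n$ and $f(\rho,\sigma)=\int_w^\infty\delta_v(\rho\|\sigma)\,dv$, and fix $b<\cT_w$. We claim that some ensemble in $\cP$ satisfies
\begin{equation}\label{e:prior}
\E f(\rho_\theta,\omega_1)\ge b.
\end{equation}
Let $\sigma$ range over the positive operators of trace at most $1$. This set is convex and weak-$*$ compact, and enlarging the range in this way does not change $\cT_w$. Let $f_V$ be the integral defining $f$, cut off at $V<\infty$. It is finite, convex and lower semicontinuous in $\sigma$, since $\delta_v$ is a supremum over tests of finite rank. By compactness there are $V$ and finitely many $\rho_i\in\cP$ with $\max_if_V(\rho_i,\sigma)>b$ for all $\sigma$. The minimax theorem gives a mixture of these finitely many functions that is at least $b$ everywhere. This proves~\eqref{e:prior}.

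Now let $M=n^2$, draw $\Theta=(\theta_1,\dots,\theta_M)$ i.i.d.\ from this ensemble, and put $\bar\rho=M^{-1}\sum_i\rho_{\theta_i}\in\cP$. By~\eqref{e:donald},
\[
n\,\E D(\bar\rho\|\omega_1)\le R_n+D(\E\bar\rho^{\otimes n}\|\omega_1^{\otimes n}).
\]
The state $\E\bar\rho^{\otimes n}$ is obtained by giving each of the $n$ copies a uniformly random index in $\{1,\dots,M\}$. Given the indices, it is a product of states $\omega_g$, one for each group of $g$ copies with equal index. By~\eqref{e:donald} again,
\[
D(\omega_g\|\omega_1^{\otimes g})=g\chi_1-\chi_g\le(g-1)\chi_1.
\]
The sum of $g-1$ over the groups is at most the number of colliding pairs, whose mean is at most $\frac12$. Convexity of $D$ and $\chi_1\le R_n$ therefore give
\begin{equation}\label{e:mix}
n\,\E D(\bar\rho\|\omega_1)\le\tfrac32R_n .
\end{equation}

For fixed $\Theta$, take $X$ from Lemma~\ref{l:obs} for $\rho_{\theta_1},\dots,\rho_{\theta_M}$ and $\sigma=\omega_1$. Let $p_{ik}=\tr\rho_{\theta_i}\{X>ne^{k/4}\}$. Applying~\eqref{e:dv} to $X/n$ gives
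\[
D(\bar\rho\|\omega_1)\ge\frac1{4M}\sum_{i}\sum_{k\ge1}p_{ik}-\frac2n .
\]
For $k\le k_1$, the lemma gives $\delta_k(\rho_{\theta_i}\|\omega_1)\le2p_{ik}+2k^2n^3e^{-3k/4}$. Sum this over $k\ge\lfloor w\rfloor$. Since $\lfloor w\rfloor\ge8\log n$, the last terms add up to at most $C/n$. Letting $k_1\to\infty$,
\[
D(\bar\rho\|\omega_1)\ge\frac1{8M}\sum_if(\rho_{\theta_i},\omega_1)-\frac Cn .
\]
With~\eqref{e:prior} and~\eqref{e:mix}, this gives $nb\le12R_n+C$. Let $b\uparrow\cT_w$ and add Lemma~\ref{l:bures}. The result is $G_n\le C(R_n+1)$, the lower bound in (c).

\subsection{Converse part}
All the upper bounds come from one two-part code.

\begin{lemma}\label{l:code}
For every state $\sigma_0$ and $0<\epsilon\le1$, we have $N(r)\le N_B(\epsilon)$, where
\[
r=C\epsilon\log\frac2\epsilon+\sup_{\rho\in\cP}\int_0^\infty\min\{8\epsilon,\delta_v(\rho\|\sigma_0)\}\,dv .
\]
\end{lemma}
\begin{proof}
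If $\epsilon>\frac12$, the single state $\sigma_0$ suffices by~\eqref{e:fre}.

Otherwise let $F(\rho,\tau)\ge1-\epsilon$ and put $\sigma=(1-\epsilon)\tau+\epsilon\sigma_0$, so that $F(\rho,\sigma)\ge1-2\epsilon$. Let a test accept $\rho$ and $\sigma$ with probabilities $a$ and $b$, in either order. Monotonicity of fidelity gives $(\sqrt a-\sqrt b)^2\le4\epsilon$, and hence $a\le e^vb+4\epsilon/(1-e^{-v})$. So both $\delta_v(\rho\|\sigma)$ and $\delta_v(\sigma\|\rho)$ are at most
\[
g(v)=\min\Bigl\{1,\frac{4\epsilon}{1-e^{-v}}\Bigr\}\le\min\{1,\,4\epsilon(1+1/v)\}.
\]
Put $W=\log(1/\epsilon)$. Then $\int_0^Wg(v)\,dv+\int_0^\infty e^{-v}g(v)\,dv\le C\epsilon W$.

For $v\ge W$ we have $g(v)\le8\epsilon$. Also $\delta_v(\rho\|\sigma)\le\delta_{v-W}(\rho\|\sigma_0)$, because $\sigma\ge\epsilon\sigma_0$. Now~\eqref{e:fre} gives $D(\rho\|\sigma)\le r$.
\end{proof}

Choose $\epsilon\in[1/n,1]$ such that $\log N_B(\epsilon)$ and $n\epsilon$ are both at most $2H_n$. Lemma~\ref{l:code} gives $Y_n\le CH_n\log n+S_n(16H_n)$. By~\eqref{e:prop}, this proves the upper bounds in (a) and (c).

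For (b), fix $w$ and choose $\sigma_0$ within $\epsilon$ of optimal for $\cT_w$. The radius in Lemma~\ref{l:code} is then at most $C\epsilon\log(2/\epsilon)+8\epsilon w+\cT_w+\epsilon$, and the list is finite by Lemma~\ref{l:tight}. Letting $\epsilon\to0$ and then $w\to\infty$ shows that $N(r)<\infty$ for all $r>\cT$. Together with~\eqref{e:lin},
\[
\cT\le\liminf_n\frac{R_n}n\le\limsup_n\frac{Y_n}n\le\inf\{r:N(r)<\infty\}\le\cT .
\]
This completes the proof of Theorem~\ref{t:main}.\qed

\section{Proof of Theorem~\ref{t:two}}
We work with many independent instances of the ensemble. We first find a short list of subspaces, one of which has an exponentially small overlap with the source. We then enlarge the subspaces repeatedly. Each enlargement costs $O(\kappa)$ per instance and halves the exponent of the overlap. Once the overlap exceeds the error of typicality, one more enlargement captures almost all of the source.

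\subsection{Typical subspaces}
Write $S$ for the von Neumann entropy and let $s=\E S(\rho_\theta)$. Then $S(\omega_1)=s+\chi_1$ and $S(\omega_2)\le2s+\chi_1+\kappa$.

Let $\bt=(\theta_1,\dots,\theta_N)$ be i.i.d., and let $\rho_\bt=\bigotimes_i\rho_{\theta_i}$ act on $\cK=(\mathbb C^d)^{\otimes N}$. The ensemble and $\kappa$ are fixed, and $N$ is sufficiently large throughout. Put
\[
K=e^{N\kappa},\qquad L=e^{N\chi_1},\qquad r=e^{Ns}.
\]
Draw an eigenvalue $p$ of $\rho_\theta$, $\omega_1$ or $\omega_2$ with probability $p$. Then $\Pr(-\log p>y)\le d^2e^{-y}$. By Bernstein's inequality, a sum of $N$ independent copies of $-\log p$ deviates from its mean by more than $N\kappa$ with probability at most $2e^{-N\gamma}$, where $\gamma=c\kappa^2/(\log d)^2$. We take $c$ small enough that $\gamma\le\kappa$.

Define the following operators.
\begin{itemize}
\item $\Pi_\bt$ projects onto the eigenvalues of $\rho_\bt$ in $[1/(Kr),K/r]$, so $\rank\Pi_\bt\le Kr$. Put $\xi_\bt=\Pi_\bt\sqrt{\rho_\bt}$ and $\tilde\rho_\bt=\xi_\bt\xi_\bt^*\le\rho_\bt$.
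\item $\Pi_1$ projects onto the eigenvalues of $\omega_1^{\otimes N}=\E\rho_\bt$ that are at most $K/(Lr)$.
\item $\Pi_2$ projects onto the eigenvalues of $\tilde\omega=\E\,\tilde\rho_\bt\otimes\tilde\rho_\bt$ that are at least $\lambda=1/(K^3Lr^2)$.
\item $\Gamma=(\Pi_1\otimes I)\Pi_2$, a contraction on $\cK\otimes\cK$.
\end{itemize}
Write $\tr_1,\tr_2$ for the partial traces over the two factors. Since $\lambda\Pi_2\le\tilde\omega\le\omega_2^{\otimes N}$,
\begin{equation}\label{e:cond}
\tr_2\Gamma\Gamma^*\le\lambda^{-1}\Pi_1\omega_1^{\otimes N}\Pi_1\le K^4r\,I .
\end{equation}

The state $\omega_2^{\otimes N}$ has all but $2e^{-N\gamma}$ of its trace on a subspace of dimension at most $K^2Lr^2$. The operator $\tilde\omega(I-\Pi_2)$ is bounded both by $\lambda I$ and by $\omega_2^{\otimes N}$. Hence
\[
\tr\tilde\omega(I-\Pi_2)\le1/K+2e^{-N\gamma}\le3e^{-N\gamma}.
\]
Also $\E\|(I-\Pi_1)\xi_\bt\|_2^2$ and $1-\E\|\xi_\bt\|_2^2$ are at most $2e^{-N\gamma}$.

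Put $\zeta=e^{-N\gamma/4}$. Call $\bt$ \emph{good} if $\xi=\xi_\bt$ satisfies
\begin{equation}\label{e:good}
\|\xi\|_2^2\ge1-\zeta,\qquad\|\Gamma(\xi\otimes\xi)-\xi\otimes\xi\|_2\le\zeta .
\end{equation}
By Markov's inequality, $\bt$ is good with probability $1-o(1)$.

Call an operator $x$ on $\cK$ \emph{flat} if $\|x\|_2\le1$ and $\|x\|_\infty^2\le K/r$. Every $\xi_\bt$ is flat.

\subsection{A list with small overlap}
\begin{lemma}\label{l:base}
There is a list $\cD_0$ of $M=\lceil LK^6\rceil$ projections, each of rank at most $Kr$, with the following property. If $x$ is flat, $\Pi_1x=x$, and $\|x-\xi_\bt\|_2\le\frac1{10}$ for some good $\bt$, then $\|Px\|_2>K^{-3}$ for some $P\in\cD_0$.
\end{lemma}
\begin{proof}
We use the matrix Chernoff bounds~\cite{Tro} for the average of $M$ i.i.d.\ positive $D\times D$ matrices of norm at most $b$. If their mean is at most $\mu I$, the average is at most $6\mu I$ except with probability $D\,2^{-6M\mu/b}$. If their mean is $I$, the average is at least $I/2$ except with probability $De^{-M/(8b)}$.

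Draw $\bt_1,\dots,\bt_M$ independently and write $\tilde\rho_j=\tilde\rho_{\bt_j}$. Apply the first bound to $\Pi_1\tilde\rho_j\Pi_1$, with $b=K/r$ and $\mu=K/(Lr)$. Apply the second to
\[
(\tilde\omega+\tfrac\lambda4I)^{-1/2}\,(\tilde\rho_j\otimes\tilde\rho_j+\tfrac\lambda4I)\,(\tilde\omega+\tfrac\lambda4I)^{-1/2},
\]
with $b=5K^5L$. Both failure probabilities are at most $d^{2N}e^{-K/40}=o(1)$. So we can fix a sample for which
\[
\frac1M\sum_j\Pi_1\tilde\rho_j\Pi_1\le\frac{6K}{Lr}I,\qquad
\frac1M\sum_j\tilde\rho_j\otimes\tilde\rho_j\ge\frac{\tilde\omega}2-\frac\lambda8I .
\]
Let $\cD_0$ consist of the $\Pi_{\bt_j}$.

For $x$ as in the statement, \eqref{e:good} gives $\|\Pi_2(x\otimes x)\|_2\ge1-2\zeta-\frac15\ge2^{-1/2}$. Put $a_j=\tr xx^*\tilde\rho_j$. The average of the $a_j$ is at most $6K/(Lr)$, and the average of the $a_j^2$ is at least $\lambda/4-\lambda/8$. So some $a_j$ is at least $1/(48K^4r)$.

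Since $a_j\le(K/r)\|\Pi_{\bt_j}x\|_2^2$, this gives $\|\Pi_{\bt_j}x\|_2^2\ge1/(48K^5)>K^{-6}$.
\end{proof}

\subsection{Halving the exponent}
Let $\tau=K^{-3}/8$.

\begin{lemma}\label{l:square}
For each projection $P$ on $\cK$ there is a projection $P^+$ with $\rank P^+\le K^{12}\rank P$ such that every flat $x$ satisfies
\[
\|(P\otimes I)\Gamma(x\otimes x)\|_2\le\|P^+x\|_2^2+2\tau .
\]
\end{lemma}
\begin{proof}
Let $Z=\Gamma^*(P\otimes I)\Gamma$. Then $0\le Z\le I$, and $\tr Z\le K^4r\rank P$ by~\eqref{e:cond}. Let $P^+$ project onto the span of those eigenvectors of $\tr_1Z$ and of $\tr_2Z$ whose eigenvalues exceed $\tau^2r/K$. Its rank is at most $2K^5\tau^{-2}\rank P\le K^{12}\rank P$.

The quantity to be bounded is $\|Z^{1/2}(x\otimes x)\|_2$. With $y=(I-P^+)x$,
\[
x\otimes x=P^+x\otimes P^+x+y\otimes x+P^+x\otimes y .
\]
The first term contributes at most $\|P^+x\|_2^2$, since $Z\le I$. For the second,
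\[
\|Z^{1/2}(y\otimes x)\|_2^2=\tr Z(yy^*\otimes xx^*)\le\frac Kr\tr\bigl((\tr_2Z)\,yy^*\bigr)\le\tau^2 .
\]
The third is bounded in the same way, because $P^+x$ is flat.
\end{proof}

Define lists $\cD_{i+1}=\{P^+:P\in\cD_i\}$, all of length $M$, and thresholds $\eta_i=\frac12K^{-3/2^i}$. These satisfy $\eta_{i+1}^2+2\tau\le\eta_i$. Let $t\ge1$ be the least integer with $2^t\ge48\kappa/\gamma$. It does not depend on $N$, and
\begin{equation}\label{e:t}
t\le C\log\bigl(2+(\log d)^2/\kappa\bigr),\qquad\eta_t\ge\tfrac12\zeta^{1/4}.
\end{equation}

\begin{lemma}\label{l:descent}
For every good $\bt$ there is $P\in\cD_t$ with $\|P\xi_\bt\|_2>\eta_t$.
\end{lemma}
\begin{proof}
Suppose not, and write $\xi=\xi_\bt$. Starting from $x_t=\xi$, we construct flat operators $x_{t-1},\dots,x_0$ close to $\xi$ such that $\|Px_i\|_2\le\eta_i$ for all $P\in\cD_i$.

Define a linear map $J$ from operators on $\cK\otimes\cK$ to operators on $\cK$ by $J(a\otimes b)=a\,\tr(\xi^*b)$. It is a contraction for $\|\cdot\|_2$, and $J((P\otimes I)z)=PJ(z)$ for all $P$ and $z$.

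Given $x_{i+1}$, put $x'=J\bigl(\Gamma(x_{i+1}\otimes x_{i+1})\bigr)$. Then $\|x'\|_2\le1$ and $\Pi_1x'=x'$. For $P\in\cD_i$, Lemma~\ref{l:square} gives
\[
\|Px'\|_2\le\eta_{i+1}^2+2\tau\le\eta_i .
\]
Since $J(\xi\otimes\xi)=\|\xi\|_2^2\,\xi$, \eqref{e:good} gives
\[
\|x'-\xi\|_2\le2\|x_{i+1}-\xi\|_2+2\zeta .
\]

Obtain $x_i$ from $x'$ by capping its singular values at $\sqrt{K/r}$. Then $x_i$ is flat. Capping multiplies $x'$ on the right by a contraction, so $\Pi_1x_i=x_i$ and $\|Px_i\|_2\le\|Px'\|_2$. Capping is also the nearest point projection, for $\|\cdot\|_2$, onto an operator norm ball that contains $\xi$. Hence $\|x_i-\xi\|_2\le\|x'-\xi\|_2$.

After $t$ steps, $\|x_0-\xi\|_2\le2^{t+1}\zeta\le\frac1{10}$, while $\|Px_0\|_2\le\eta_0<K^{-3}$ for all $P\in\cD_0$. This contradicts Lemma~\ref{l:base}.
\end{proof}

\subsection{From overlap to a label}
For $P\in\cD_t$, let $Z'=(P\otimes I)\Gamma\Gamma^*(P\otimes I)$. Let $Q_P$ project onto the eigenvalues of $\tr_1Z'$ above $\zeta^2r/K$. By~\eqref{e:cond} and $\zeta^{-2}\le K$,
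\[
\rank Q_P\le K^6\rank P\le K^{12t+7}r .
\]
Let $\bt$ be good and $\xi=\xi_\bt$. Take $P$ from Lemma~\ref{l:descent} and put $y=(I-Q_P)\xi$. Then
\[
\|\Gamma^*(P\xi\otimes y)\|_2^2=\tr Z'(\xi\xi^*\otimes yy^*)\le\frac Kr\tr\bigl((\tr_1Z')\,yy^*\bigr)\le\zeta^2 .
\]
Combining this with~\eqref{e:good},
\[
\|P\xi\|_2^2\,\|y\|_2^2=\langle P\xi\otimes y,\ \xi\otimes\xi\rangle\le\bigl|\langle P\xi\otimes y,\ \Gamma(\xi\otimes\xi)\rangle\bigr|+\zeta\le2\zeta .
\]
By~\eqref{e:t}, $\|y\|_2^2\le8\sqrt\zeta$. Hence $\tr\rho_\bt Q_P\ge1-\zeta-8\sqrt\zeta$.

Let $W$ be the index of this $P$, chosen arbitrarily when $\bt$ is not good. Write $A_1,\dots,A_N$ for the systems that carry $\rho_{\theta_1},\dots,\rho_{\theta_N}$. With probability $1-o(1)$ they lie in the range of the projection $Q_P$ named by $W$. Since pinching does not decrease entropy,
\[
S(A_1\cdots A_N|W)\le N\bigl(s+(12t+7)\kappa\bigr)+o(N).
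\]
Also $H(W)\le\log M\le N(\chi_1+6\kappa)+1$.

It remains to return to one instance. Put $U_i=(W,\theta_1,\dots,\theta_{i-1})$. Given $\theta_i$, the system $A_i$ is in the state $\rho_{\theta_i}$ whatever the value of $U_i$. So $U_i$ is a label for $\theta_i$. Independence of the $\theta_i$ gives
\[
\sum_iI(\theta_i;U_i)=I(\bt;W)\le H(W).
\]
Given $\theta_1,\dots,\theta_{i-1}$, the systems $A_1,\dots,A_{i-1}$ are independent of everything else. Strong subadditivity therefore gives
\[
\sum_iS(A_i|U_i)\le\sum_iS(A_i|W,A_1\cdots A_{i-1})=S(A_1\cdots A_N|W).
\]
Choose $i$ uniformly from $\{1,\dots,N\}$ and set $\theta=\theta_i$ and $U=(i,U_i)$. For large $N$,
\[
I(\theta;U)\le\chi_1+7\kappa,\qquad I(\theta;A|U)=S(A|U)-s\le(12t+8)\kappa .
\]
With~\eqref{e:t}, this proves Theorem~\ref{t:two}.\qed

\section{Conclusion}\label{s:concl}
The redundancy of a convex collection of memoryless sources, classical or quantum, has two components. One is the cost of locating the source in the Bures metric. The other is the cost of events whose likelihood ratio exceeds a fixed power of $n$. Their sum gives $R_n$ within a factor $O(\log n)$. The linear term of every collection, convex or not, comes from the tails alone.

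We have not determined the order of $R_n$ for all nonconvex collections with heavy tails. Example~\ref{x:ends} shows that $H_n$ and $S_n$ do not suffice for this. The natural candidate is $Y_n$, and we leave open whether $Y_n\le(R_n+1)(\log n)^{O(1)}$ always holds. Proposition~\ref{p:gap} shows that some unbounded factor is needed, and Corollary~\ref{c:poly} gives a quadratic bound. Theorem~\ref{t:two} supplies the required classical description, on average over the ensemble, when $\chi_2-\chi_1$ is much smaller than $\chi_1$. The missing case is the one in which the two are comparable.

\begin{thebibliography}{99}\small
\bibitem{HS} M.~Hosseini and N.~Santhanam. Tail redundancy and its characterization of compression of memoryless sources. arXiv preprint, 2018.
\bibitem{SW} B.~Schumacher and M.~Westmoreland. Indeterminate-length quantum coding. \emph{Phys. Rev. A} 64, 2001.
\bibitem{Hay} M.~Hayashi. Universal approximation of multi-copy states and universal quantum lossless data compression. \emph{Commun. Math. Phys.} 293, 2010.
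\bibitem{HO} D.~Haussler and M.~Opper. Mutual information, metric entropy and cumulative relative entropy risk. \emph{Ann. Statist.} 25, 1997.
\bibitem{YB} Y.~Yang and A.~Barron. Information-theoretic determination of minimax rates of convergence. \emph{Ann. Statist.} 27, 1999.
\bibitem{BGG} S.~Boucheron, A.~Garivier and E.~Gassiat. Coding on countably infinite alphabets. \emph{IEEE Trans. Inf. Theory} 55, 2009.
\bibitem{KS} C.~Krattenthaler and P.~Slater. Asymptotic redundancies for universal quantum coding. \emph{IEEE Trans. Inf. Theory} 46, 2000.
\bibitem{HMWY} P.~Hayden, A.~Maloney, J.~Wang and Y.~Yang. Quantum minimum description of density matrices. arXiv:2610.06742, 2026.
\bibitem{BCFJS} H.~Barnum, C.~Caves, C.~Fuchs, R.~Jozsa and B.~Schumacher. Noncommuting mixed states cannot be broadcast. \emph{Phys. Rev. Lett.} 76, 1996.
\bibitem{FR} O.~Fawzi and R.~Renner. Quantum conditional mutual information and approximate Markov chains. \emph{Commun. Math. Phys.} 340, 2015.
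\bibitem{LW} M.~Lemm and M.~Wilde. Information-theoretic limitations on approximate quantum cloning and broadcasting. \emph{Phys. Rev. A} 96, 2017.
\bibitem{ILW} B.~Ibinson, N.~Linden and A.~Winter. Robustness of quantum Markov chains. \emph{Commun. Math. Phys.} 277, 2008.
\bibitem{WCDHW} L.~Wolff, M.~Christandl, B.~Durhuus, C.~Hirche and A.~Winter. Incompressible quantum information. arXiv:2611.28361, 2026.
\bibitem{TV} T.~Tao and V.~Vu. \emph{Additive Combinatorics}. Cambridge University Press, 2006.
\bibitem{HJW} P.~Hayden, R.~Jozsa and A.~Winter. Trading quantum for classical resources in quantum data compression. \emph{J. Math. Phys.} 43, 2002.
\bibitem{Fre} P.~Frenkel. Integral formula for quantum relative entropy implies data processing inequality. \emph{Quantum} 7, 2023.
\bibitem{HT} C.~Hirche and M.~Tomamichel. Quantum R\'enyi and $f$-divergences from integral representations. arXiv:2306.12343, Corollary~2.3.
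\bibitem{Jen} A.~Jen\v{c}ov\'a. Recoverability of quantum channels via hypothesis testing. arXiv:2303.11707, Theorem~1.
\bibitem{Shi} M.~Shirokov. Entropy characteristics of subsets of states, I and II. \emph{Izv. Math.} 70, 2006, and 71, 2007.
\bibitem{BK} H.~Barnum and E.~Knill. Reversing quantum dynamics with near-optimal quantum and classical fidelity. \emph{J. Math. Phys.} 43, 2002.
\bibitem{Haah} J.~Haah, A.~Harrow, Z.~Ji, X.~Wu and N.~Yu. Sample-optimal tomography of quantum states. \emph{IEEE Trans. Inf. Theory} 63, 2017.
\bibitem{lock} D.~DiVincenzo, M.~Horodecki, D.~Leung, J.~Smolin and B.~Terhal. Locking classical correlations in quantum states. \emph{Phys. Rev. Lett.} 92, 2004.
\bibitem{Tro} J.~Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 2012.
\end{thebibliography}
\end{document}
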